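\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact multifractal spectra and localization on weak leaves in heterogeneous random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the multifractal spectrum of the eigenvectors closest to zero energy in the weighted configuration model with negative binomial degrees and growing mean connectivity. Tapias and Sollich obtained exponents for these ``statistically localized'' states from an ansatz, supported by diagonalization of a dense matrix with the same limiting spectral density. We prove their formula for the dense matrix and extend it through the spectral singularity: the $k$-th eigenvector lives on about $k$ nodes. For the network itself we find different exponents, which depend on the distribution of weak couplings. Gaussian couplings localize the states on weakly attached leaves, even at heterogeneities for which the limiting spectral density is finite. Couplings of constant modulus never localize them.
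\end{abstract}

\maketitle

\section{Introduction}

Degree fluctuations can shape the spectrum of a random network even when its mean connectivity $c$ is large. A solvable example is the configuration model with random couplings and negative binomial degrees of relative variance $1/\gamma$. For $\gamma<1$ its limiting spectral density diverges as $|\lambda|^{\gamma-1}$~\cite{SM}. The same density is produced by a dense matrix $D^{1/2}XD^{1/2}$, where $X$ is a Wigner matrix and $D$ contains the rescaled degrees~\cite{DLZ,SM}.

Tapias and Sollich~\cite{TS} used this dense matrix to study the eigenvectors $\psi$ at the divergence. From exact diagonalization and a power-law ansatz they obtained, for $N$ nodes,
\begin{equation}
I_q=\sum_i|\psi_i|^{2q}\sim N^{-\tau(q)},\qquad \tau(q)=\min\{0,\;q/\gamma-1\}.
\label{TS}
\end{equation}
They also observed in finite networks that the mass sits on nodes of low degree, and named the mechanism statistical localization. It has since been reported for network Laplacians~\cite{STSM} and a trap model, and conjectured for the zero-energy singularity of weighted Erd\H{o}s--R\'enyi graphs~\cite{TS2}.

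Several other works bear on the problem. On the dense side, Truong and Ossipov~\cite{TO} treated complex Gaussian $X$ by a supersymmetric saddle-point calculation. They found the mean eigenvector profile at any energy and, for a deterministic power-law $D$, exponents of the form~\eqref{TS}. Eigenvector profiles of additively deformed dense Wigner matrices are known rigorously~\cite{Ben,CEH}. On the sparse side, numerical and cavity studies of weighted Erd\H{o}s--R\'enyi graphs attribute multifractality to weak links~\cite{CSTV,BR}, and ref.~\cite{BR} argues that the states at zero energy are localized. The rigorous results that we know for sparse graphs require all degrees to be large~\cite{EKYY,AC} or stay away from zero energy~\cite{ADK,BK}.

Here we solve both the dense matrix and the network at the level of exponents. Theorem~\ref{dense} proves eq.~\eqref{TS} for the dense matrix with general entries, as the endpoint of a family of spectra indexed by the rank of the eigenvalue. Theorem~\ref{net}, our main result, gives the spectrum of the configuration model itself, with all its leaves and low-degree nodes. For Gaussian couplings it agrees with eq.~\eqref{TS} only at $\gamma=1/2$. It also yields a localization transition for $\gamma>1$.

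\section{Heterogeneous weighted networks and their dense counterpart}

Fix $\gamma>0$. Let $\kappa_1,\dots,\kappa_N$ be independent with density $\gamma^\gamma\kappa^{\gamma-1}e^{-\gamma\kappa}/\Gamma(\gamma)$, and put $D=\mathrm{diag}(\kappa_i)$, $w_i=1/\kappa_i$ and $W=D^{-1}$. Averages are written $\langle\cdot\rangle$, and ``whp'' means with probability tending to one. In statements about random quantities, an exponent $o(1)$ tends to zero in probability. Binomial concentration shows that whp $N^{-2/\gamma}\le\kappa_i\le\ln^2N$ for all $i$, and that the $r$-th smallest value is
\begin{equation}
\kappa_{(r)}=(r/N)^{1/\gamma}N^{o(1)}\quad\text{uniformly in }r.
\label{order}
\end{equation}

The \emph{dense matrix} is $A=D^{1/2}XD^{1/2}$. Here $X$ is real symmetric, independent of $D$, and has zero diagonal. The variables $\sqrt N X_{ij}$, $i<j$, are independent with a fixed law of mean zero, variance one and a finite moment of some order above four.

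For the \emph{network}, node $i$ receives a Poisson number of half-edges with mean $c\kappa_i$. These numbers are independent and negative binomial with mean $c$, exactly as in ref.~\cite{TS}. We condition on an even total and pair the half-edges uniformly. For $i\ne j$ we set $c_{ij}=1$ if there is at least one edge between $i$ and $j$, and all other $c_{ij}$ are zero. Then
\[
A_{ij}=c_{ij}\,g_{ij}/\sqrt c .
\]
The $g_{ij}=g_{ji}$ are independent, with a fixed symmetric sub-Gaussian law of variance one. Weak couplings are described by an exponent $\xi>0$:
\begin{equation}
\mathbb P(g^2\le t)\asymp t^{\xi}\quad(0<t\le1),
\label{xi}
\end{equation}
where $\asymp$ means equality up to constant factors. Gaussian couplings have $\xi=1/2$. We also allow $|g|$ to be bounded away from zero, as for $g=\pm1$, and then set $\xi=\infty$. For the connectivity we assume
\begin{equation}
c=N^{b+o(1)},\qquad 0\le b<\min\{1,1/\gamma\},\qquad \frac{\ln c}{\ln\ln N}\to\infty .
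\label{c}
\end{equation}
The last condition matters only for $b=0$. The number of leaves is of order $Nc^{-\gamma}=N^{\ell+o(1)}$, where
\[
\ell=1-b\gamma>0 .
\]

Eigenvectors are real and normalized, and we call $\psi_i^2$ the mass of node $i$. We say that $\psi$ has \emph{profile} $\alpha$ if, for each fixed $x\in[0,1)$, its $\lceil N^x\rceil$-th largest mass is $N^{-\alpha(x)+o(1)}$. The inverse function of $\alpha$ is the increasing branch of the spectrum of fractal dimensions $f(\alpha)$. Our profiles are continuous on $[0,1]$. Summing the ordered masses over a fine grid of $x$ then gives, for every $q>0$,
\begin{equation}
I_q=N^{-\tau(q)+o(1)},\qquad \tau(q)=\min_{0\le x\le1}\,[\,q\alpha(x)-x\,].
\label{legendre}
\end{equation}

\section{Wavefunction statistics}

In both models we order the \emph{nonzero} eigenvalues by modulus, $0<|\lambda_1|\le|\lambda_2|\le\cdots$, and let $\psi$ be any eigenvector for $\lambda_k$.

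\begin{theorem}[Dense matrix]\label{dense}
Let $\gamma<1$ and $k=N^{d+o(1)}$ with $0\le d<1$. Then $|\lambda_k|\le N^{-(1-d)/\gamma+o(1)}$, with equality if $d>0$, and
\begin{equation}
\alpha(x)=d+\frac{\max\{x-d,0\}}{\gamma},\qquad
\tau(q)=\min\Big\{d(q-1),\;q\Big(d+\frac{1-d}{\gamma}\Big)-1\Big\}.
\label{taudense}
\end{equation}
For each $\eps_0\in(0,1-d)$, the $N^{d+\eps_0}$ nodes of smallest $\kappa_i$ carry mass $1-o(1)$.
\end{theorem}

The case $d=0$ is eq.~\eqref{TS}. For the network, define
\begin{equation}
\beta(x)=\begin{cases}b+(\ell-x)/\xi,&0\le x\le\ell,\\ (1-x)/\gamma,&\ell\le x\le1,\end{cases}
\qquad \theta=b+\frac{\ell}{\xi},\qquad \zeta=\max\{\theta,\;\ell+b,\;1\}.
\label{beta}
\end{equation}
Thus $\theta=\beta(0)$ and $\zeta=\max_x[x+\beta(x)]$.

\begin{theorem}[Network]\label{net}
Let $\gamma>0$, assume~\eqref{c}, and let $k=N^{o(1)}$. Then $|\lambda_k|\le N^{-\zeta+o(1)}$ and
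\begin{equation}
\alpha(x)=\zeta-\beta(x),\qquad
\tau(q)=\min\{\,q(\zeta-\theta),\;q(\zeta-b)-\ell,\;q\zeta-1\,\}.
\label{taunet}
\end{equation}
If $\xi<1$ and $\theta>1$, then for each $\eps_0\in(0,1)$ the $N^{\eps_0}$ largest masses add up to $1-o(1)$. If in addition $b>0$, mass $1-o(1)$ sits on leaves whose single link has $A_{ij}^2\le N^{-\theta+\eps_0}$.
\end{theorem}

For Gaussian couplings $\theta=2-b(2\gamma-1)$. Whenever $b(2\gamma-1)<1$, and in particular for all $\gamma\le1$, eq.~\eqref{taunet} becomes
\begin{equation}
\tau(q)=\min\big\{0,\;(1-b\gamma)(2q-1),\;[\,2-b(2\gamma-1)\,]\,q-1\big\}.
\label{gauss}
\end{equation}

\subsection{An estimate common to both models}

Both proofs write $A=D^{1/2}(Y+V)D^{1/2}$, with a random part $Y$ whose entries are small and a frozen part $V$. In this subsection the $\kappa_i\in[N^{-2/\gamma},\ln^2N]$ are deterministic. So is $V$, a real symmetric matrix with zero diagonal and entries of any size. The connected components of the graph of nonzero entries of $V$ are called \emph{clusters}.

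We are also given a set $\cH$ of \emph{high} nodes, with coordinate projection $\Pi$. Each $i\in\cH$ has a set $\cL_i\subset\cH\setminus\{i\}$ of partners, and partnership is symmetric. A high node is \emph{regular} if it forms a cluster by itself. We assume:
\begin{itemize}
\item[(A1)] $Y$ is symmetric with independent centred entries above the diagonal. The entry $Y_{ia}$ vanishes unless $i$ and $a$ are partners, in which case $\langle Y_{ia}^2\rangle=(1+o(1))/N$ uniformly. Moreover $|Y_{ia}|\le1/Q$, where $Q$ grows faster than every power of $\ln N$.
\item[(A2)] $\min_{i\in\cH}|\cL_i|=N-o(N)$. All but $o(N)$ nodes are regular and have $\kappa_i\ge(\ln N)^{-1/2}$.
\end{itemize}

Fix $0<\eps<1/10$. Put $\eta=N^{-1+\eps}$, $n=\lceil N^{3\eps}\rceil$ and $\sigma=N^{-C_*}$, where the constant $C_*>2/\gamma$ may be taken as large as we like. Define
\[
H=Y+V-\lambda W,\qquad E=\eta\Pi+\sigma W,\qquad G=(H-\ii E)^{-1}.
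\]
Only high nodes are appreciably damped. The term with $\sigma$ ensures that $G$ exists. We write $G^{(T)}$ for the inverse with the nodes in $T$ deleted, and $y_i$ for column $i$ of $Y$ restricted to the complement of $T$.

If $A\psi=\lambda\psi$, then $\varphi=D^{1/2}\psi$ solves $H\varphi=0$. To each eigenvector we associate
\[
h=Y\varphi,\qquad \Delta_i=|\varphi_i|+|h_i|,\qquad \mu^2=\frac{\|\Pi\varphi\|^2}{N},\qquad u^2=\varphi^{\tp}E\varphi=N^\eps\mu^2+\sigma .
\]
The following result says that $\Delta_i$, the amplitude plus the incoming field, has the same scale $\mu$ throughout $\cH$, whatever is attached to node $i$.

\begin{proposition}
Let $T$ be a union of clusters with $|T|\le\sqrt N$, and let $S=T\cap\cH$. Outside an event of probability smaller than every power of $1/N$, uniformly in $T$, the following hold for all $|\lambda|\le1/\ln N$.
\begin{itemize}
\item[(a)] $y_i^{\tp}G^{(T)}y_j=\ii\,\delta_{ij}+o(1)$ uniformly in $i,j\in S$.
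\item[(b)] Every eigenvector with eigenvalue $\lambda$ has $\Delta_i\le8|S|u$ for all $i\in S$.
\item[(c)] Suppose that $|S|=n$ and $|\cH\setminus\cL_i|\le N^{1-2\eps}$ for all $i\in S$. Then every such eigenvector with $\mu^2\ge100\sigma$ has $\max_{i\in S}\Delta_i\ge\mu/(10n)$.
\item[(d)] For every interval $I\subset[-1/\ln N,1/\ln N]$,
\[
\int_I\im\Tr(A-\lambda-\ii\sigma)^{-1}\,d\lambda=\int_I\sum_iw_i\im G_{ii}\,d\lambda+O(N^\eps\ln N).
\]
\end{itemize}
\end{proposition}

The proof is in the appendix. A union bound lets us use it for polynomially many sets $T$ at once. At a regular node $h_i=\lambda w_i\varphi_i$, while (a) and the Schur complement formula give $-1/G_{ii}=\lambda w_i+\ii+o(1)$. Hence
\begin{equation}
\psi_i^2=\frac{\kappa_i\,\Delta_i^2}{(\kappa_i+|\lambda|)^2},\qquad
w_i\im G_{ii}=(1+o(1))\frac{\kappa_i}{\kappa_i^2+\lambda^2}\qquad(i\text{ regular}).
\label{regular}
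\end{equation}

\subsection{The dense matrix: proof of Theorem~\ref{dense}}

Let $p>4$ be the order of a finite moment, and choose $R=N^{1/2-\eps'}$ with $\eps'>0$ and $R^{-p}=o(N^{-2})$. Replace values of $\sqrt NX_{ij}$ exceeding $R$ in modulus by zero, and restore the zero mean by moving probability $O(R^{-p})$ to $R$ or $-R$. Whp no entry changes. Given $D$, assumptions (A1) and (A2) then hold with $Y=X$, $V=0$, and all nodes high and mutual partners. Since $\mu^2\ge N^{-1-2/\gamma}$, we have $\mu^2\ge100\sigma$ for large $C_*$.

\emph{Eigenvalues.} Take $\Lambda=N^{-(1-x)/\gamma}$ with $\eps<x<1$, and let $I$ be $[-\Lambda,\Lambda]$ or $[\Lambda,2\Lambda]$. By eqs.~\eqref{regular} and~\eqref{order}, and because $\gamma<1$, the right side of (d) is $N^{x+o(1)}$ in both cases. The left side is $\pi$ times the number of eigenvalues in $I$, smoothed on the scale $\sigma\ll\Lambda/N$. So at most $N^{x+o(1)}$ eigenvalues lie in $[-\Lambda/2,\Lambda/2]$, and at least $N^{x-o(1)}$ lie in $[\Lambda/2,3\Lambda]$. As $\eps$ is arbitrary, the statement on $\lambda_k$ follows.

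\emph{Upper bound.} Put $\beta_d(x)=(1-\max\{x,d\})/\gamma$. By (b) and eq.~\eqref{regular},
\begin{equation}
\psi_i^2\le128\,N^\eps\mu^2\min\{1/\kappa_i,\,1/|\lambda_k|\}.
\label{denseup}
\end{equation}
With eq.~\eqref{order}, the $\lceil N^x\rceil$-th largest mass is at most $\mu^2N^{\beta_d(x)+O(\eps)}$. For $d=0$ only the term $1/\kappa_i$ is needed.

\emph{Lower bound.} Let $x'=\max\{x,d\}+4\eps<1$ and $s=N^{-(1-x')/\gamma}\ge|\lambda_k|$. The number of nodes with $\kappa_i\in[s,2s]$ is of order $N^{x'}$. Divide them into blocks of size $n$. By (c) and eq.~\eqref{regular}, each full block contains a node with $\psi_i^2\ge\mu^2/(800n^2s)$. There are more than $N^x$ blocks, so the $\lceil N^x\rceil$-th largest mass is at least $\mu^2N^{\beta_d(x)-O(\eps)}$.

\emph{Normalization.} The function $x+\beta_d(x)$ has its unique maximum at $x=d$. Hence $\sum_i\psi_i^2=1$ forces $\mu^2=N^{-d-(1-d)/\gamma+O(\eps)}$. Letting $\eps\to0$ gives the profile, and eq.~\eqref{legendre} gives $\tau$. Finally, summing~\eqref{denseup} over the nodes with $\kappa_i=\kappa_{(r)}$, $r>N^{d+\eps_0}$, gives at most $N^{-\eps_0(1/\gamma-1)+O(\eps)}$, which tends to zero for small $\eps$. \qed

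\subsection{The network: proof of Theorem~\ref{net}}

\emph{Step 1: independent links.} Given the $\kappa_i$, put $t=\frac c2\sum_i\kappa_i$. The number of half-edges is Poisson with mean $2t$. If it equals $2M$, the multigraph consists of $M$ edges whose endpoints are drawn independently in proportion to $\kappa_i$. Compare this with the Norros--Reittu model~\cite{NR}, in which $M$ is Poisson with mean $t$. The ratio of the two Poisson weights is
\[
\frac{e^{-2t}(2t)^{2M}/(2M)!}{e^{-t}t^M/M!}=\frac{4^M}{\binom{2M}{M}}\cdot\frac{e^{-t}t^M}{M!}\le1 ,
\]
since for $M\ge1$ the two factors are at most $2\sqrt M$ and $(2\pi M)^{-1/2}$. An even total has probability at least $1/2$. So every event is at most twice as likely in our model as in the Norros--Reittu model, and it suffices to treat the latter. There the links are independent given the $\kappa_i$, with probabilities
\[
P_{ij}=1-\exp\Big(-\frac{c\kappa_i\kappa_j}{\sum_a\kappa_a}\Big)=(1+o(1))\frac{c\kappa_i\kappa_j}{N}.
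\]
Here and below we work on the whp event that $\sum_a\kappa_a=(1+o(1))N$ and all $\kappa_a\in[N^{-2/\gamma},\ln^2N]$.

\emph{Step 2: light and heavy links.} Fix a small $\delta>0$ and put $\delta'=\delta\gamma/(2\gamma+2)$. Constants in $O(\delta)$ depend only on $\gamma$, $\xi$ and $b$. Take $\eps<\delta/4$, and also $\eps<b\gamma\delta/5$ if $b>0$.

Node $i$ is high if $c\kappa_i\ge c^\delta$, and \emph{low} otherwise. Whp there are at most $N^{\ell+O(\delta)}$ low nodes. Two high nodes are partners if $c\kappa_i\kappa_j\ge c^{\delta'}$. Links between partners are \emph{light} and all other links are \emph{heavy}. Let $Y$ and $V$ be the light and heavy parts of $W^{1/2}AW^{1/2}$.

Whp all $|g_{ij}|\le\ln N$. We impose this on the light links and condition on $D$ and $V$. Then (A1) holds with $Q=c^{\delta'/3}$. A high node is a partner of every other node with $\kappa_a\ge c^{-\delta/2}$. Therefore whp
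\begin{equation}
N-|\cL_i|\le CNc^{-\gamma\delta/2}\quad(i\in\cH),\qquad \cL_i=\cH\setminus\{i\}\quad\text{if }\kappa_i\ge1 .
\label{partners}
\end{equation}
Since $\langle\kappa\,\mathbf 1_{\kappa<t}\rangle\le Ct^{\gamma+1}$, the mean number of heavy links at a high node $i$, given $\kappa_i$, is at most
\begin{equation}
C\kappa_i\,c^{\delta(\gamma+1)-\gamma}+Cc^{\delta'(\gamma+1)}(c\kappa_i)^{-\gamma}=o(1).
\label{heavy}
\end{equation}
By Markov's inequality (A2) holds whp.

Next we bound the clusters. A heavy link has $c\kappa_i\kappa_j\le c^{2\delta}$. Its probability is therefore at most $e_ie_j/N$, where
\[
e_i=\sqrt2\,c^{\delta(1+\gamma/3)-\gamma/6}\kappa_i^{-\gamma/3},\qquad \langle e_i^2\rangle\le c^{-\gamma/4}.
\]
The mean number of heavy cycles of length $L$ is thus at most $c^{-\gamma L/4}$, and that of heavy paths at most $Nc^{-\gamma L/4}$. Whp all clusters are trees of diameter less than $L_0=\lceil8\ln N/(\gamma\ln c)\rceil$. Each node has on average at most $2c^{2\delta}$ heavy links, and by Chernoff's bound whp none has more than $c^{3\delta}$. Hence
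\begin{equation}
|T|\le2c^{3\delta L_0}=N^{O(\delta)}\quad\text{for every cluster }T.
\label{size}
\end{equation}

\emph{Step 3: probes.} Call $x$ admissible if $0<x<\ell$ or $\ell+\gamma\delta\le x<1$. For each fixed admissible $x$ we find whp $N^{x-o(1)}$ nodes, the \emph{probes}, and a scale $s_x=N^{-\beta(x)+o(1)}$ with the following property. The probes are determined by $D$ and $V$ and lie in distinct clusters of size at most two. The cluster of a probe $i$ contains exactly one high node $j$, and for $|\lambda|=o(s_x)$,
\begin{equation}
\psi_i^2\ge\frac{\Delta_j^2}{Cs_x},\qquad w_i\im G_{ii}\ge\frac1{Cs_x}.
\label{probe}
\end{equation}

For $x\ge\ell+\gamma\delta$, take $s_x=N^{-\beta(x)}$. There are of order $N^x$ nodes with $\kappa_i\in[s_x,2s_x]$. They are high, and by~\eqref{heavy} almost all are regular. The regular ones are the probes, with $j=i$, and~\eqref{probe} follows from~\eqref{regular}.

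For $x<\ell$, consider the clusters $\{i,j\}$ with $c\kappa_i\in[1,2]$ and $\kappa_j\in[1,2]$. Here $i$ is low, so it is a leaf of the network. There are whp of order $Nc^{-\gamma}$ such clusters. Indeed, that is the order of the number of candidates $i$. Independently and with probability bounded below, each candidate has exactly one link into $\cH$, ending at a node with $\kappa_j\in[1,2]$. The mean number of such links that meet another heavy link is $o(Nc^{-\gamma})$. At $j$ this follows from~\eqref{heavy}, and at $i$ from $\langle\kappa\,\mathbf 1_{\kappa<c^{\delta-1}}\rangle=o(1)$.

The weights are independent of the graph. By~\eqref{xi}, at least $N^{x-o(1)}$ of these leaves have $A_{ij}^2\asymp s_x=c^{-1}N^{-(\ell-x)/\xi}$, and this is also true for $\xi=\infty$. These are the probes. The eigenvalue equations at $i$ and $j$ read
\[
A_{ij}\psi_j=\lambda\psi_i,\qquad h_j=\lambda w_j\varphi_j-\sqrt{w_j}\,A_{ij}\psi_i .
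\]
For $|\lambda|=o(s_x)$ they give $\Delta_j\le2|A_{ij}\psi_i|$. Moreover, (a) and the Schur complement formula on $\{i,j\}$ give
\[
w_iG_{ii}=-\big[\lambda+\ii\sigma+A_{ij}^2w_j(\ii+o(1))\big]^{-1}.
\]
This proves~\eqref{probe}.

\emph{Step 4: eigenvalues.} Choose an admissible $x\ge\delta$ with $x+\beta(x)\ge\zeta-O(\delta)$. Put $\Lambda=N^{-x-\beta(x)+2\eps}=o(s_x)$ and apply (d) on $[\Lambda,2\Lambda]$. All terms $w_i\im G_{ii}$ are nonnegative, and the probes contribute at least $N^{2\eps-o(1)}$ to the integral. Eigenvalues outside $[\Lambda/2,3\Lambda]$ contribute only $O(N\sigma/\Lambda)=o(1)$ to the left side. Hence $[\Lambda/2,3\Lambda]$ contains at least $N^\eps$ eigenvalues. Since $\delta$ is arbitrary, $|\lambda_k|\le N^{-\zeta+o(1)}$. From now on $\lambda=\lambda_k$.

\emph{Step 5: upper bound on the masses.} By (b) and~\eqref{size}, all high nodes have $\Delta_i\le N^{O(\delta)}u$. Thus
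\begin{equation}
\psi_i^2\le N^{O(\delta)}u^2/\kappa_i\le N^{O(\delta)}u^2c\qquad(i\in\cH).
\label{highup}
\end{equation}

Now let $T$ be a cluster whose set $L$ of low nodes is not empty. All links of low nodes are heavy, so the columns of $A$ indexed by $L$ are supported in $T$. Let $B$ be the block of $A$ with rows $T$ and columns $L$. Vectors in $\ker B$, extended by zero, lie in $\ker A$. Since $\lambda\neq0$, it follows that $\psi_L\perp\ker B$. In particular $\psi$ vanishes on isolated nodes, and we may assume $B\ne0$.

For $i\in T$ the eigenvalue equation reads
\[
(B\psi_L)_i=\lambda\psi_i-\sqrt{\kappa_i}\,h_i-\sum_{j\in T\cap\cH:\ ij\ \text{heavy}}A_{ij}\psi_j ,
\]
where $h_i=0$ for low $i$. By~\eqref{highup} and $|A_{ij}|\le c^{-1/2}\ln N$, each term on the right is at most $N^{O(\delta)}u$, except for $\lambda\psi_i$ with $i\in L$. Therefore
\begin{equation}
\|B\psi_L\|\le|\lambda|\,\|\psi_L\|+N^{O(\delta)}u .
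\label{B}
\end{equation}

To invert $B$ we use the alternating-path formula for inverses of trees~\cite{God}. For a path in the tree $T$ with an odd number of links and successive couplings $g_1,\dots,g_{2m+1}$, form
\[
\sqrt c\;\frac{|g_2g_4\cdots g_{2m}|}{|g_1g_3\cdots g_{2m+1}|},
\]
and let $\omega_T$ be the maximum over these paths. Choose a nonsingular square submatrix $B'$ of $B$ of size $\operatorname{rank}B$. Its row--column graph lies in the bipartite double cover of $T$, which consists of two copies of $T$, so it is a forest. A forest has at most one perfect matching. Hence $\det B'$ and each nonzero cofactor are single products of weights, and the two matchings differ along one alternating path. By Cramer's rule the entries of $B'^{-1}$ are at most $\omega_T$ in modulus. The smallest nonzero singular value of $B$ is at least that of $B'$, and so
\begin{equation}
\|\psi_L\|\le|T|\,\omega_T\,\|B\psi_L\| .
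\label{inv}
\end{equation}

Define $p$ by $2/p=1/\xi+\delta$. Then $p<2\xi$, so $\langle|g|^{p}\rangle$ and $\langle|g|^{-p}\rangle$ are bounded by a constant $C_p\ge1$. Averaging over the weights gives $\langle\omega_T^p\rangle\le|T|^2C_p^{L_0}c^{p/2}$, and $C_p^{L_0}=N^{o(1)}$. By Markov's inequality, whp
\begin{equation}
\sum_{T\not\subset\cH}\omega_T^p\le N^{\ell+O(\delta)}c^{p/2}.
\label{omega}
\end{equation}
In particular $\omega_T^2\le N^{\theta+O(\delta)}$. Since $\zeta-\theta/2\ge1/2$, we obtain $|\lambda||T|\omega_T\to0$. Combining~\eqref{B} and~\eqref{inv} now gives
\begin{equation}
\|B\psi_L\|\le N^{O(\delta)}u,\qquad \|\psi_L\|\le N^{O(\delta)}\omega_T\,u .
\label{lowup}
\end{equation}

By~\eqref{omega} and~\eqref{lowup}, the $r$-th largest mass among the low nodes is at most $N^{O(\delta)}u^2c\,(N^\ell/r)^{2/p}$, and only $r\le N^{\ell+O(\delta)}$ occurs. By~\eqref{highup} and~\eqref{order}, the $r$-th largest among the high nodes is at most $N^{O(\delta)}u^2\min\{c,(N/r)^{1/\gamma}\}$. Together these bound the $\lceil N^x\rceil$-th largest mass by $u^2N^{\beta(x)+O(\delta)}$.

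Normalization then implies $u^2\ge N^{-\zeta-O(\delta)}$. For large $C_*$ it follows that $\mu^2\ge100\sigma$ and $u^2\le2N^\eps\mu^2$. So the upper bound is $\mu^2N^{\beta(x)+O(\delta)}$.

\emph{Step 6: lower bound and profile.} Given $x<1$ and small $\delta$, choose an admissible $x'$ with $x+\delta\le x'\le x+O(\delta)$. Since $\beta(x')\le\zeta-x'$, we have $|\lambda|=o(s_{x'})$. Divide the clusters of the probes for $x'$ into blocks of $n$ clusters.

The partner condition in (c) holds by~\eqref{partners}. For leaves it holds because $\kappa_j\ge1$. Regular probes occur only if $b>0$, and then it holds by the choice of $\eps$. By (c) and~\eqref{probe}, each full block contains a node of mass at least $\mu^2/(Cn^2s_{x'})$. There are more than $N^x$ blocks.

The $\lceil N^x\rceil$-th largest mass is therefore $\mu^2N^{\beta(x)+O(\delta)}$. Normalization gives $\mu^2=N^{-\zeta+O(\delta)}$. Letting $\delta\to0$ proves the profile. The minimum in~\eqref{legendre} is attained at $x=0$, $\ell$ or $1$, which gives~\eqref{taunet}.

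\emph{Step 7: the nodes that carry the mass.} Let $\xi<1$ and $\theta>1$. Then $\zeta=\theta$ and $x-\alpha(x)<0$ for all $x>0$. The masses beyond rank $N^{\eps_0}$ thus sum to $o(1)$ for every $\eps_0>0$. Using this with $\eps_0/4$ shows that the nodes with $\psi_i^2\ge N^{-\eps_0/2}$ carry mass $1-o(1)$.

Let $b>0$, and consider such a node $i$. We may take $\eps_0$ small and $\delta$ much smaller. Recall that $u^2=N^{-\theta+O(\delta)}$. By~\eqref{highup}, high nodes have mass at most $N^{-\ell/\xi+O(\delta)}$, so $i$ is low.

The mean number of pairs of low nodes joined by a heavy path is at most
\[
2N\langle e_1\mathbf 1_{\kappa_1<c^{\delta-1}}\rangle^2\le N^{\ell-2b\gamma/3+O(\delta)} .
\]
Repeating~\eqref{omega} for the clusters with several low nodes, and using~\eqref{lowup}, bounds their masses by $N^{-2b\gamma/(3\xi)+O(\delta)}$. So $i$ is the only low node in its cluster, and $B$ is a single column. The first bound in~\eqref{lowup} then gives $\sum_jA_{ij}^2\le N^{-\theta+\eps_0}$.

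By~\eqref{xi}, the mean number of low nodes that satisfy this and have two or more links is at most
\[
N^{\ell+O(\delta)}(cN^{-\theta+\eps_0})^{2\xi}=N^{-\ell+2\xi\eps_0+O(\delta)}\to0 .
\]
Hence $i$ is a leaf. \qed

\section{Discussion}

Theorem~\ref{dense} confirms the picture of ref.~\cite{TS} for the dense matrix and shows how far it extends. The exponents~\eqref{TS} hold for the first $N^{o(1)}$ states. Beyond these the eigenvectors are extended but not ergodic, with fractal dimension $\tau(q)/(q-1)=\ln k/\ln N+o(1)$ for $q>\gamma$, $q\neq1$. The distribution of the entries of $X$ plays no role.

The network behaves differently for a simple reason. The localized states of the dense matrix sit on nodes with $\kappa_i\approx N^{-1/\gamma}$. In the network such nodes have expected degree $cN^{-1/\gamma}\to0$, so they are isolated. The decrease of the rescaled degrees stops at the leaves, and from there on the strength of a leaf's single link takes over. In the localized regime the spectrum of fractal dimensions records both ranges:
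\[
f(\alpha)=\begin{cases}\xi\alpha,&0\le\alpha\le\ell/\xi,\\ \ell+\gamma(\alpha-\ell/\xi),&\ell/\xi\le\alpha\le\theta .\end{cases}
\]
The typical mass has exponent $\theta=1/\gamma+\ell(1/\xi-1/\gamma)$, so eq.~\eqref{TS} is recovered exactly when $\xi=\gamma$. For $\gamma>\xi$ and $b>0$ the function $f$ is not concave, and it cannot be reconstructed from $\tau(q)$ by a Legendre transform.

Three cases illustrate Theorem~\ref{net}.
\begin{itemize}
\item For Gaussian couplings and $b=0$ one has $\tau(q)=\min\{0,2q-1\}$ for every $\gamma$. The degree distribution drops out of the exponents.
\item For Gaussian couplings and $\gamma>1$ there is a transition at $b=1/(2\gamma-1)$. Below it the states are localized, although the limiting spectral density of ref.~\cite{SM} is finite at zero. Above it the largest mass decays as $N^{-(1-\theta)+o(1)}$. The finite network shown in ref.~\cite{TS} has $\gamma=1.2$ and $\ln c/\ln N\approx0.66$, below the threshold $0.71$. The dominance of leaves reported there is consistent with the theorem.
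\item For couplings $\pm1/\sqrt c$ the largest mass is $N^{-\max\{\ell,1-b\}+o(1)}$, so these states are never localized. For $\gamma<1$ and $b>0$ their exponents are those of eq.~\eqref{taudense} with $d=\ell$. Degree heterogeneity alone therefore does not produce statistical localization in the networks considered here.
\end{itemize}

Our results concern positive moments and are accurate up to factors $N^{o(1)}$. They do not give the limit law of the inverse participation ratio or describe exact zero modes. For the network, ranks $k$ that grow as a power of $N$ remain open. So does fixed $c$, where clusters of low-degree nodes can no longer be separated from a mean-field core. This includes the order of limits in which $N\to\infty$ strictly precedes $c\to\infty$, and the conjecture for Poisson graphs in refs.~\cite{TS,TS2}.

\appendix*
\section{Proof of the Proposition}

The first three parts adapt the standard approach to local laws for sparse matrices~\cite{EKYY}, with the multiscale induction of ref.~\cite{BGK}. As in ref.~\cite{ADK}, the self-consistent equation is derived from typical nodes only. We call an event \emph{overwhelming} if its complement has probability smaller than every power of $1/N$.

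Since $\|G^{(T)}\|\le N^C$, all matrices below are $N^C$-Lipschitz in $\lambda$. A union bound over a polynomially fine grid extends overwhelming estimates at fixed $\lambda$ to all $|\lambda|\le1/\ln N$. They may then be used at the random eigenvalues.

\subsection*{Deterministic bounds}

For the moment let $\eta$ vary. Put $m_T=N^{-1}\Tr\Pi G^{(T)}$ and $\Gamma_T=\max_{a,a'\in\cH\setminus T}|G^{(T)}_{aa'}|$. The matrix $G$ and all its minors $G^{(T)}$ are complex symmetric and satisfy
\begin{equation}
\im G=G^*EG=GEG^*,\qquad \|E^{1/2}GE^{1/2}\|\le1 .
\label{ward}
\end{equation}
Consequently $\|\Pi G\Pi\|\le1/\eta$ and $\sum_{a'\in\cH}|G_{aa'}|^2\le\im G_{aa}/\eta$. As $\partial_\eta G=\ii\,G\Pi G$, we get $|\partial_\eta G^{(T)}_{aa'}|\le\Gamma_T/\eta$ for high $a,a'$. So $\eta\Gamma_T$ is nondecreasing in $\eta$. Deleting a further set $U$ changes $\Pi G^{(T)}\Pi$ by a matrix of rank at most $|U|$ and norm at most $2/\eta$. Hence
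\begin{equation}
|m_{T\cup U}-m_T|\le2|U|/(N\eta).
\label{rank}
\end{equation}

\subsection*{Quadratic forms}

Let $\eta\ge N^{-1+\eps}$, $|T|\le2\sqrt N$ and $i,j\in T\cap\cH$. Let $F$ be a complex symmetric matrix on $\cH\setminus T$, independent of $y_i$ and $y_j$, with $|F_{aa'}|\le4$ and $\sum_{a'}|F_{aa'}|^2\le4/\eta$. Then
\begin{equation}
y_i^{\tp}Fy_j=\delta_{ij}N^{-1}\Tr F+o(1)
\label{LD}
\end{equation}
outside an event of probability $CNe^{-\ln^3N}$.

To see this, we use Freedman's inequality~\cite{Fre} in the following form. If predictable coefficients satisfy $|f_a|\le B$ and $N^{-1}\sum_a|f_a|^2\le v^2$, then $|\sum_af_aY_{ia}|\le C(B/Q+v)\ln^3N$ except with probability $4e^{-\ln^3N}$. A first application bounds all sums $\sum_{a'}F_{aa'}Y_{ja'}$ and $\sum_{a'<a}F_{aa'}Y_{ia'}$ by $B_1=C(Q^{-1}+N^{-\eps/2})\ln^3N$. A second application uses these sums, cut off at $B_1$, as coefficients. It bounds the form for $i\ne j$, and its off-diagonal part for $i=j$, by $CB_1\ln^3N=o(1)$. By Bernstein's inequality the diagonal part differs from its mean by at most $CQ^{-1}\ln^3N$. That mean is $N^{-1}\Tr F+o(1)$ by (A1) and (A2).

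\subsection*{Part (a)}

We show that $\Gamma_T\le2$ with overwhelming probability at $\eta=N^{-1+\eps}$. The bound is trivial for $\eta\ge1$. We start in $[1,2)$ and halve $\eta$ a total of $O(\ln N)$ times.

Let $\eta\le1$, and suppose that $\Gamma_{T\cup U}\le2$ at $2\eta$ for all $|U|\le2$. By monotonicity $\Gamma_{T\cup U}\le4$ at $\eta$. For regular $i\notin T$ with $\kappa_i\ge(\ln N)^{-1/2}$ we have $\lambda w_i=o(1)$. The Schur complement formula with~\eqref{LD} and~\eqref{rank} gives
\[
-1/G^{(T)}_{ii}=\ii\eta+m_T+o(1).
\]
Multiply by $G^{(T)}_{ii}$ and average. The $o(N)$ other high nodes have bounded entries, so $1+(\ii\eta+m_T)m_T=o(1)$. Since $\im m_T\ge0$,
\begin{equation}
m_T=\frac{\ii}{2}\big(\sqrt{4+\eta^2}-\eta\big)+o(1),\qquad \im m_T\ge0.6 .
\label{m}
\end{equation}

Now take any $U\subset\cH\setminus T$ with $|U|\le2$, regular or not. Let $Y_U$ and $V_U$ be the columns of $Y$ and $V$ indexed by $U$, restricted to the complement of $T\cup U$. Put $M=\im G^{(T\cup U)}\ge0$. To remove the possibly large columns $V_U$, let $P$ be the orthogonal projection onto the range of $M^{1/2}V_U$, and set
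\[
M'=M^{1/2}(1-P)M^{1/2}.
\]
Then $0\le M'\le M$, $M'V_U=0$, and $M-M'$ has rank at most two. The restriction of $M'$ to $\cH$ is nonnegative, with diagonal at most $4$ and norm at most $1/\eta$. So~\eqref{LD} applies to it, and its trace differs from that of $\Pi M\Pi$ by at most $2/\eta$. The Schur complement formula gives
\[
-\im\big(G^{(T)}_{UU}\big)^{-1}\ge(Y_U+V_U)^{\tp}M(Y_U+V_U)\ge Y_U^{\tp}M'Y_U=(\im m_T)\,\mathbf 1+o(1)\ge\tfrac12\,\mathbf 1 .
\]
Thus $\|G^{(T)}_{UU}\|\le2$, and so $\Gamma_T\le2$ at $\eta$.

Each halving lowers the permitted size of $T$ by two, so we can start with $2\sqrt N$ and end above $\sqrt N$. Let $\pi_r$ be the largest failure probability over permitted $T$ after $r$ halvings. Then $\pi_0=0$ and $\pi_{r+1}\le N^2\pi_r+CN^3e^{-\ln^3N}$. At the last step $\pi_r\le\exp(O(\ln^2N)-\ln^3N)$.

From here on $\eta=N^{-1+\eps}$. Equation~\eqref{m} gives $m_T=\ii+o(1)$, and~\eqref{LD} gives (a). The grid argument also gives $\Gamma_\emptyset\le3$ for all $\lambda$.

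\subsection*{Part (b)}

From $H\varphi=0$ we get $\varphi=-\ii GE\varphi$. By~\eqref{ward} and the Cauchy--Schwarz inequality,
\begin{equation}
|\varphi_a|\le(\im G_{aa})^{1/2}u\le2u\qquad(a\in\cH).
\label{sup}
\end{equation}
Write $G'=G^{(T)}$, let $\varphi'$ be the restriction of $\varphi$ to the complement of $T$, and let $Y_S$ have columns $y_i$, $i\in S$. Since $V$ has no entries between $T$ and its complement,
\begin{align}
\varphi'&=-G'Y_S\varphi_S-\ii\,G'E\varphi',\label{cav}\\
h_S&=\big(Y_{SS}-Y_S^{\tp}G'Y_S\big)\varphi_S-\ii\,Y_S^{\tp}G'E\varphi'.\label{field}
\end{align}
By (a), the entries of the matrix in parentheses are at most $2$ in modulus, and
\begin{equation}
\|E^{1/2}G'y_i\|^2=y_i^{\tp}(\im G')y_i\le2 .
\label{col}
\end{equation}
Hence $|h_i|\le4|S|u+2u$. With~\eqref{sup} this proves (b).

\subsection*{Part (c)}

The matrix $K=-\ii\eta\,\Pi G'\Pi$ has effective rank of order $N^\eps$. We first show that the $n\gg N^{2\eps}$ independent vectors $y_i$ detect every vector that $K$ does not suppress.

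Condition on $G'$, on the overwhelming event that $\Gamma_T\le2$ and $m_T=\ii+o(1)$. The matrices $Z_i=NK^*y_iy_i^{\tp}K$, $i\in S$, are then independent. Their Hilbert--Schmidt norms satisfy
\[
\|Z_i\|_{\rm HS}=N\|K^*y_i\|^2\le N\eta\;y_i^{\tp}(\im G')y_i\le2N^\eps
\]
with overwhelming probability, and are always at most $N^C$. Truncation at $2N^\eps$ therefore changes their means by $o(1)$. For the truncated matrices, the Hilbert--Schmidt norm of the centred average has mean at most $2N^\eps/\sqrt n$. Changing one matrix changes this norm by at most $4N^\eps/n$. The bounded-differences inequality shows that, with overwhelming probability,
\[
\Big\|\frac1n\sum_{i\in S}\big(Z_i-\langle Z_i\rangle\big)\Big\|\le\frac{CN^\eps\ln N}{\sqrt n}+o(1)=o(1).
\]
Let $\Pi_i$ project onto $\cL_i\setminus T$. By (A1) and $\|K\|\le1$, we conclude that for all vectors $v$ simultaneously
\begin{equation}
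\frac Nn\sum_{i\in S}|y_i^{\tp}Kv|^2\ge\min_{i\in S}\|\Pi_iKv\|^2-o(1)\|v\|^2 .
\label{rip}
\end{equation}

Take $v=\Pi\varphi'$ and $t=n\max_{i\in S}\Delta_i+\sqrt\sigma$. Split $E=\eta\Pi+\sigma W$ in~\eqref{cav} and~\eqref{field}, and note that $\|E^{-1/2}\sigma W\varphi'\|\le\sqrt\sigma$ because $\|\psi\|=1$. With~\eqref{ward} and~\eqref{col} we obtain
\[
\|v-Kv\|\le\sqrt{2/\eta}\;t,\qquad |y_i^{\tp}Kv|\le3t .
\]
Since $\mu^2\ge100\sigma$, we have $u^2\le2N^\eps\mu^2$. By~\eqref{sup} and the partner condition,
\[
\|\Pi_iv\|^2\ge N\mu^2-4u^2(N^{1-2\eps}+n)=(1-o(1))N\mu^2 .
\]
Suppose that $t\le\mu/5$. Then $\|v-Kv\|=o(\sqrt N\mu)$, so the right side of~\eqref{rip} is at least $(1-o(1))N\mu^2$. The left side is at most $9N\mu^2/25$, a contradiction. Hence $t>\mu/5$. As $\sqrt\sigma\le\mu/10$, (c) follows.

\subsection*{Part (d)}

Replace $\eta$ by a variable $\eta'\in[0,\eta]$. At $\eta'=0$ we have $\Tr WG=\Tr(A-\lambda-\ii\sigma)^{-1}$. Also
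\[
\partial_{\eta'}\Tr WG=\ii\Tr WG\Pi G=\ii\,\partial_\lambda\Tr\Pi G .
\]
The two integrals in (d) therefore differ by at most $\int_0^\eta|\Tr\Pi G|\,d\eta'$, summed over the two endpoints of $I$. By the monotonicity of $\eta'\Gamma_\emptyset$, the integrand is at most $N\min\{3\eta/\eta',N^C\}$. The integral is thus $O(N\eta\ln N)=O(N^\eps\ln N)$. \qed

\begin{thebibliography}{99}
\bibitem{SM} J.~D. Silva and F.~L. Metz, \emph{Analytic solution of the resolvent equations for heterogeneous random graphs: spectral and localization properties}, arXiv:2209.06805.
\bibitem{DLZ} A. Dembo, E. Lubetzky and Y. Zhang, \emph{Empirical spectral distributions of sparse random graphs}, in \emph{In and Out of Equilibrium 3} (Birkh\"auser, 2021).
\bibitem{TS} D. Tapias and P. Sollich, \emph{Multifractality and statistical localization in highly heterogeneous random networks}, arXiv:2311.15808.
\bibitem{STSM} J.~D. da Silva, D. Tapias, P. Sollich and F.~L. Metz, \emph{Spectral properties, localization transition and multifractal eigenvectors of the Laplacian on heterogeneous networks}, SciPost Phys. \textbf{18}, 047 (2025).
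\bibitem{TS2} D. Tapias and P. Sollich, \emph{Multifractality and statistical localization in the sparse Barrat--M\'ezard trap model}, arXiv:2507.19030.
\bibitem{TO} K. Truong and A. Ossipov, \emph{Statistics of eigenvectors in the deformed Gaussian unitary ensemble of random matrices}, arXiv:1511.09345.
\bibitem{Ben} L. Benigni, \emph{Eigenvectors distribution and quantum unique ergodicity for deformed Wigner matrices}, arXiv:1711.07103.
\bibitem{CEH} G. Cipolloni, L. Erd\H{o}s and J. Henheik, \emph{On a Rosenzweig--Porter-type model}, arXiv:2607.02446.
\bibitem{CSTV} L.~F. Cugliandolo, G. Schehr, M. Tarzia and D. Venturelli, \emph{Multifractal phase in the weighted adjacency matrices of random Erd\"os--R\'enyi graphs}, arXiv:2404.06931.
\bibitem{BR} J.~W. Baron and T. Rogers, \emph{Local density of states distribution and multifractal eigenvectors of weighted random networks via the cavity approach}, arXiv:2606.10915.
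\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{Spectral statistics of Erd\H{o}s--R\'enyi graphs I: local semicircle law}, Ann. Probab. \textbf{41}, 2279 (2013).
\bibitem{AC} B. Adlam and Z. Che, \emph{Spectral statistics of sparse random graphs with a general degree distribution}, arXiv:1509.03368.
\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, \emph{Delocalization transition for critical Erd\H{o}s--R\'enyi graphs}, Commun. Math. Phys. \textbf{388}, 507 (2021).
\bibitem{BK} T. Buc-d'Alch\'e and A. Knowles, \emph{Semilocalization for inhomogeneous random graphs}, arXiv:2604.11682.
\bibitem{NR} I. Norros and H. Reittu, \emph{On a conditionally Poissonian graph process}, Adv. Appl. Probab. \textbf{38}, 59 (2006).
\bibitem{God} C.~D. Godsil, \emph{Inverses of trees}, Combinatorica \textbf{5}, 33 (1985).
\bibitem{BGK} F. Benaych-Georges and A. Knowles, \emph{Lectures on the local semicircle law for Wigner matrices}, arXiv:1601.04055.
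\bibitem{Fre} D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3}, 100 (1975).
\end{thebibliography}

\end{document}
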